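# The Tits construction in characteristic 3 beyond complete reducibility, and two deformations of Bj(1;N|7)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field of characteristic $3$ and $C$ a Cayley algebra over $k$ with norm $n$. The trace zero elements of $C$ form a Lie algebra $\mathfrak s$, which is a form of $\mathfrak{psl}_3$. Put $(x,y)=-n(x,y)$.

### Previous results

Let $\mathfrak s$ act by even derivations on a Lie superalgebra $\mathfrak g$. Elduque [E1, Theorem 3.1] proved that if $\mathfrak g$ is a *direct sum* of adjoint and trivial modules, then $\mathfrak g=(\mathfrak s\otimes A)\oplus\mathfrak g^{\mathfrak s}$ for a commutative alternative superalgebra $A$, and that every such $A$ occurs. From Shestakov's simple superalgebras he recovered the superalgebras $\mathrm{bj}$ and $\mathrm{Bj}(1;N|7)$ of Bouarroudj and Leites [BL]; see also [E2]. I know of no later weakening of the hypothesis. Deformations were left for future work in [BL]; the paper [BGL] concerns algebras with symmetric root systems.

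Complete reducibility is a severe restriction, because $H^1(\mathfrak s,\mathfrak s)$ has dimension $7$. It fails for $\mathfrak{gl}_3$ and for the other nontrivial double extensions of $\mathfrak{psl}_3$ in [BBH]. It also excludes the noncommutative alternative algebras that coordinatize $A_2$-graded Lie algebras in characteristic $0$ [BM].

### New results

Put $Z=\mathfrak g^{\mathfrak s}$. Call the action **one-layer** if $(\mathfrak s\cdot\mathfrak g+Z)/Z\cong\mathfrak s\otimes A$ is a direct sum of adjoint modules. Equivalently, $\mathfrak g$ has a three-step filtration whose factors are trivial, a sum of adjoint modules, and trivial. The extensions need not split. Call $\mathfrak g$ **reduced** if $\mathfrak s\cdot\mathfrak g$ generates it and $Z$ acts faithfully on $A$.

Identify $\mathfrak s$ with $\operatorname{ad}\mathfrak s$ and put $W=\operatorname{Der}\mathfrak s/\mathfrak s$. Fix derivations $X_1,\dots,X_7$ representing a basis of $W$, and put
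$$q_{ij}=\operatorname{tr}(X_iX_j),\qquad \mu_i(x,y)=[X_ix,y]+[X_iy,x].$$
Identities in superalgebras are written without parity signs and are to be read in the Grassmann envelope. Ideals are graded.

**Definition.** A *$W$-alternative superalgebra* is a superspace $A$ with a commutative product $ab=l_ab$ and seven anticommutative brackets $\{a,b\}_i=\operatorname{ad}^i_ab$, all even, such that:

- **(A1)** each $\operatorname{ad}_a^i$ is a derivation of all eight operations;
- **(A2)** $l_{a^2}-l_a^2=\sum q_{ij}\operatorname{ad}^i_a\operatorname{ad}^j_a$.

**Theorem A.** *Let $\mathfrak g$ be a one-layer Lie superalgebra of any dimension.*

*(a) The space $A$ is a $W$-alternative superalgebra on which $Z$ acts by derivations. There are a lifting $\mathfrak s\otimes A\subset\mathfrak g$, elements $\zeta_i(a)\in Z$ acting as $\operatorname{ad}_a^i$, and a skew bilinear map $\langle\,,\rangle:A\times A\to\mathfrak g$ such that*
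$$\begin{aligned}{}[x\otimes a,y\otimes b]={}&[x,y]\otimes ab-\sum\mu_i(x,y)\otimes\{a,b\}_i+\sum(X_ix,y)\,\zeta_i(ab)\\&+\sum(X_ix,X_jy)\,\zeta_i(\{a,b\}_j)+(x,y)\langle a,b\rangle .\end{aligned}\tag{1}$$

*(b) The subalgebra $\mathfrak g^\circ$ generated by $\mathfrak s\cdot\mathfrak g$ and the kernel $Z_0$ of $Z\to\operatorname{End}A$ are ideals of $\mathfrak g$. The quotient $\mathfrak g^\circ/(\mathfrak g^\circ\cap Z_0)$ is reduced, with the same coordinates $A$.*

*(c) Every $W$-alternative superalgebra $A$ comes from a reduced one-layer superalgebra $\mathfrak g(A)$, unique up to equivariant isomorphism.*

*(d) If $\mathfrak g$ is simple and the action is nontrivial, then $\mathfrak g=\mathfrak g(A)$ with $A$ simple. If $A$ is simple and unital, then $\mathfrak g(A)$ is simple.*

If $\mathfrak g$ is completely reducible, all $\zeta_i$ vanish. Then (A2) is the alternative law and (1) is Elduque's formula.

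In the next two theorems $k$ is algebraically closed. Let $O=k[z_1,z_2]/(z_1^3,z_2^3)$, with Poisson bracket $\{z_1,z_2\}=1$.

**Theorem B.** *The finite-dimensional simple Lie superalgebras with a nontrivial one-layer action of $\mathfrak{psl}_3$ are exactly:*

1. *$\mathfrak{psl}(3m|3n)$ for $m+n\ge1$, and $\mathfrak{psq}(3n)$ for $n\geq1$;*
2. *the Hamiltonian superalgebras $[\mathfrak p,\mathfrak p]/\text{centre}$, where $\mathfrak p=O\otimes P$ and $P$ is a finite-dimensional simple unital Poisson superalgebra;*
3. *$\mathfrak g(C)$, $\mathfrak g(B(4,2))$ and $\mathfrak g(B(1,2))=\mathrm{bj}$, with alternative superalgebras viewed as $W$-alternative as in §6;*
4. *the superalgebras $\mathrm{Bj}^X(N)$ defined in §7, for $N\ge1$ and $X\in\operatorname{Der}\mathfrak{psl}_3$.*

**Theorem C.** *$\mathrm{Bj}^X(N)$ is simple of superdimension $(8\cdot3^N\,|\,8\cdot3^N)$. For each $N$ there are exactly three isomorphism classes:*

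- *$X$ inner, which gives $\mathrm{Bj}(1;N|7)$;*
- *$X$ outer with $\operatorname{tr}X^2=0$;*
- *$\operatorname{tr}X^2\neq0$.*

*Their even parts are already pairwise nonisomorphic.*

Scaling $X$ to $0$ exhibits the last two as nontrivial deformations of $\mathrm{Bj}(1;N|7)$. I have not found either series in the literature, although the last is the natural $A_2$-graded superalgebra over Shestakov's $B(\Gamma,D,\gamma)$. The proof of Theorem B shows that Elduque's hypothesis allows only $\mathfrak{psl}_3$, $\mathrm{bj}$ and $\mathrm{Bj}(1;N|7)$. We do not enumerate the simple Poisson superalgebras.

The method of coordinatizing by invariant maps comes from [BM, BZ, E1]. Identity (A2) is an alternative analogue of the Livernet–Loday interpolation between associative and Poisson algebras [MR].

## 2. Preliminaries

We use the following known facts [E1, §§1–2; AEMN].

- The algebra $\mathfrak s$ is central simple of dimension $7$. The spaces $\operatorname{Hom}_{\mathfrak s}(\mathfrak s\otimes\mathfrak s,k)$ and $\operatorname{Hom}_{\mathfrak s}(\mathfrak s\otimes\mathfrak s,\mathfrak s)$ are spanned by the nondegenerate form $(\,,)$ and by the bracket, respectively.
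- We have $[[x,y],y]=(x,y)y-(y,y)x$. Hence $\psi(x,y,z)=[[x,y],z]-(x,z)y+(y,z)x$ is alternating, and
$$[[z,x],y]+[[z,y],x]=(z,x)y+(z,y)x+(x,y)z.\tag{2}$$
- By this identity, derivations and automorphisms of $\mathfrak s$ preserve the form, so they are those of $C$. The Lie algebra $W$ is isomorphic to $\mathfrak s$.

Over $\bar k$ we have $\mathfrak s=\mathfrak{psl}_3$ and $(x,y)=\operatorname{tr}(xy)$. The group $G=\operatorname{Aut}\mathfrak s$ is of type $G_2$, with Lie algebra $\operatorname{Der}\mathfrak s$.

The Killing form of $\mathfrak s$ vanishes, so $\operatorname{tr}(\operatorname{ad}[x,y]\,X)=-\operatorname{tr}(\operatorname{ad}x\operatorname{ad}Xy)=0$. Thus $q(X)=\operatorname{tr}X^2$ descends to $W$, and $q(\operatorname{ad}E_{11})=1$. Over $\bar k$ the homomorphism $G\to\operatorname{Aut}W\cong G$ is nontrivial, hence onto, and $q$ is a multiple of the norm of $W$. The usual transitivity of $G_2$ on trace zero octonions gives:

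**(T)** Over $\bar k$, the group $G$ is transitive on the nonzero vectors of $W$ with a given value of $q$.

**Lemma 1.** *Let $X\in\operatorname{Der}\mathfrak s$. Write $x'=Xx$ and $\mu(x,y)=[x',y]+[y',x]$, and put*
$$\begin{aligned}\alpha(x,y,z)&=(x',y)z-\mu([x,y],z),\\ \beta(x,y,z)&=(x,y)z'-[\mu(x,y),z],\\ \gamma(x,y,z)&=\mu(\mu(x,y),z)+(x',y')z-(x,y)z''.\end{aligned}$$
*Then:*

*(i) $(\mu(x,y),z)$ is cyclically invariant;*

*(ii) $\beta(x,y,z)-\alpha(y,z,x)+\alpha(z,x,y)=0$;*

*(iii) $\gamma(x,y,z)-\gamma(y,z,x)=q(X)\psi(x,y,z)$.*

*Proof.* (i) Let $\varphi_i$ be $([x,y],z)$ with $X$ applied to the $i$-th argument. Then $\sum\varphi_i=0$, so $\varphi_1-\varphi_2=\varphi_2-\varphi_3$.

(ii) The double brackets containing $x'$ cancel by the Jacobi identity, as do those containing $y'$. What remains is
$$(x,y)z'+(y,z')x+(z',x)y-[[z',y],x]-[[z',x],y],$$
which is zero by (2).

(iii) We have $\mu(\mu(x,y),z)=[[x'',y],z]-[[x,y''],z]-[[x',y],z']+[[x,y'],z']$. Expressing each double bracket through $\psi$ turns the left side of (iii) into the alternating map
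$$\sum_{\rm cyc}\bigl(\psi(x'',y,z)+\psi(x',y',z)-(x',y)z'\bigr).$$

Work over $\bar k$. No root of $G$ vanishes identically on the torus $\mathfrak t=\operatorname{ad}(\text{diagonal matrices})$, so the conjugates of $\mathfrak t$ are dense in $\operatorname{Der}\mathfrak s$. We may therefore take $X\in\mathfrak t$.

Let $u_1,u_2,u_3=E_{12},E_{23},E_{31}$, with eigenvalues $a_1,a_2,a_3$ of sum zero. Let $v_i$ be their transposes and $h=E_{11}-E_{22}$. Then $q(X)=a_1^2+a_1a_2+a_2^2$. On eigenvectors with eigenvalues $a,b,c$, the $\psi$-terms add up to $(a^2+b^2+c^2+ab+bc+ca)\psi$. Up to the Weyl group there are six triples of basis vectors.

- On $(u_1,u_2,u_3)$ and $(u_1,u_2,h)$ this coefficient is $q(X)$, and the other terms vanish.
- On $(u_1,v_2,h)$, $(u_1,u_2,v_3)$ and $(u_1,v_1,h)$ all terms vanish.
- On $(u_1,v_1,u_2)$ we have $\psi=-u_2$, and the total is $(a_1^2+a_2^2)\psi-a_1a_2u_2=q(X)\psi$. ∎

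**Lemma 2.** *A trilinear map $T$ on $\mathfrak s$ that vanishes on all pairwise orthogonal triples over $\bar k$ has the form $(x,y)\kappa_3(z)+(y,z)\kappa_1(x)+(z,x)\kappa_2(y)$ for unique linear maps $\kappa_i$.*

*Proof.* Necessarily $\kappa_3(z)=T(h,h,z)/(h,h)$ for any nonisotropic $h\perp z$, and similarly for $\kappa_1,\kappa_2$. So we may work over $\bar k$, with an orthonormal basis $e_i$.

For distinct $i,j,l$ we have $T_{ijl}=0$, and the triple $(e_i+e_j,e_i-e_j,e_l)$ gives $T_{iil}=T_{jjl}$. This defines $\kappa_3$, and likewise $\kappa_1,\kappa_2$. After subtracting these terms, only the components $T_{iii}$ remain. They vanish, as we see by taking $x=y=z=e_i\pm\sqrt{-1}\,e_j$. ∎

**Lemma 3.** *Axiom (A1) implies*
$$\{\{a,b\}_i,c\}_j=\{\{a,b\}_j,c\}_i,\qquad \sum_{\rm cyc}\{\{a,b\}_i,c\}_j=0,\tag{3}$$
$$\{a,b\}_i\{c,d\}_j=\{a,b\}_j\{c,d\}_i.\tag{4}$$

*Proof.* The commutator $[\operatorname{ad}_a^i,\operatorname{ad}_b^j]$ equals both $\operatorname{ad}^j_{\{a,b\}_i}$ and $\operatorname{ad}^i_{\{a,b\}_j}$. This gives (3).

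Let $\omega(a,b,c,d)$ be the difference of the two sides of (4). Expanding $\{\{a,bc\}_i,d\}_j=\{\{a,bc\}_j,d\}_i$ shows that $\omega$ is skew in $b,c$, hence totally skew. But the even permutation exchanging $(a,b)$ with $(c,d)$ changes its sign. So $\omega=0$. ∎

Thus labels may be permuted freely in an iterated bracket, and in a product of two iterated brackets.

Put $\Delta(a,b,c)=(ab)c+(bc)a+(ca)b$ and $Q_{a,b}=\sum q_{ij}\operatorname{ad}_a^i\operatorname{ad}_b^j$. The linearization of (A2) is
$$\Delta(a,b,c)=-(Q_{a,b}+Q_{b,a})c.\tag{5}$$

## 3. Coordinates: proof of Theorem A(a)

For a multilinear map $F$ from $\mathfrak s$ to a module, $v\cdot F$ denotes the natural action of $v\in\mathfrak s$.

**The lifting.** For $m\in\mathfrak g$, the map $x\mapsto x\cdot m+Z$ is a cocycle with values in $\mathfrak s\otimes A$. It therefore equals $x\mapsto[x,\pi m]$ for a unique $\pi m\in\operatorname{Der}\mathfrak s\otimes A$. The map $\pi$ is $\mathfrak s$-linear. Its kernel is $Z$, since $\mathfrak s$ is perfect.

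The failure of a linear lifting of $\mathfrak s\otimes a$ to be equivariant is a cocycle with values in $\mathfrak s^*\otimes Z\cong\mathfrak s\otimes Z$. Changing the lifting adds an arbitrary inner derivation. So there is a unique lifting, and there are unique $\zeta_i(a)\in Z$, with
$$x\cdot(y\otimes a)=[x,y]\otimes a+\sum(X_ix,y)\zeta_i(a).\tag{6}$$
An element $d\in Z$ commutes with $\mathfrak s$, so it acts on $A$, and $\pi[d,m]=(1\otimes d)\pi m$. By uniqueness, $[d,y\otimes a]=y\otimes d(a)$ and $[d,\zeta_i(a)]=\zeta_i(d(a))$.

Define $\{a,b\}_i=\zeta_i(a)(b)$. Then $Z$ acts by derivations of these brackets. For $F_{a,b}(x,y)=[x\otimes a,y\otimes b]$, formula (6) gives
$$(v\cdot F_{a,b})(x,y)=\sum(X_iv,x)\,y\otimes\{a,b\}_i-\sum(X_iv,y)\,x\otimes\{b,a\}_i.\tag{7}$$

**The brackets are skew.** For $f\in A^*$ put $X=\sum f(\{a,a\}_i)X_i$ and $F=(1\otimes f)\pi F_{a,a}$. Modulo $\mathfrak s$, the map $F$ is skew and invariant, hence zero. So $F$ takes values in $\mathfrak s$.

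Identify $x\wedge y$ with the operator $z\mapsto(z,x)y-(z,y)x$, so that $\Lambda^2\mathfrak s=\mathfrak{so}(\mathfrak s)\supset\operatorname{Der}\mathfrak s$. Then (7) gives
$$[v,F(Y)]+F(Yv)=YXv\qquad(Y\in\operatorname{Der}\mathfrak s).$$
For $Y\in\mathfrak s$, the map $X$ solves the same equation as $F$. Hence $F|_{\mathfrak s}=X+c$ for a scalar $c$. For general $Y$ the equation now says that $[X,Y]+cY\in\mathfrak s$.

If $X\ne0$, then $Y=X$ gives $c=0$, so $X$ is central in $W\cong\mathfrak s$. This is impossible, so $\{a,a\}_i=0$. It follows that
$$\zeta_j(\{a,b\}_i)=[\zeta_i(a),\zeta_j(b)]=\zeta_i(\{a,b\}_j).\tag{8}$$

**Formula (1).** Put $t_j=\{a,b\}_j$ and
$$F_1(x,y)=-\sum\mu_j(x,y)\otimes t_j+\sum(X_ix,X_jy)\zeta_i(t_j).$$
The $Z$-component of $(v\cdot F_1)(x,y)$ is
$$\sum\bigl(-(X_iv,\mu_j(x,y))+(X_iv,[X_jy,x])+(X_jv,[X_ix,y])\bigr)\zeta_i(t_j),$$
which vanishes by (8). By (2), the remaining component is
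$$\sum\bigl((X_jv,x)y+(X_jv,y)x+(x,y)X_jv\bigr)\otimes t_j.$$
So $F=F_{a,b}-F_1$ satisfies $(v\cdot F)(x,y)=-(x,y)\sum X_jv\otimes t_j$.

Let $\Omega\in\mathfrak s\otimes\mathfrak s$ be the Casimir element. Its contraction is $7=1$. Define $\langle a,b\rangle=F(\Omega)$. Then
$$v\cdot\langle a,b\rangle=-\sum X_jv\otimes t_j,\qquad \pi\langle a,b\rangle=\sum X_j\otimes t_j.\tag{9}$$

The map $F-(\,,)\langle a,b\rangle$ is $\mathfrak s$-linear and kills $\Omega$. The module $(\mathfrak s\otimes\mathfrak s)/k\Omega$ has no trivial quotient, so the image lies in $\mathfrak s\cdot\mathfrak g$. Its composite with $\pi$ is therefore $[x,y]\otimes ab$ for a unique element $ab\in A$.

The map $(x,y)\mapsto x\cdot(y\otimes ab)$ is also $\mathfrak s$-linear, kills $\Omega$, and has the same composite with $\pi$. The difference takes values in $Z$, so it is zero. This proves (1).

Anticommutativity of $\mathfrak g$ gives $ab=ba$ and $\langle a,b\rangle=-\langle b,a\rangle$. Both constructions commute with $Z$, which proves (A1).

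**The action of $\langle a,b\rangle$.** Put $F(z)=\pi[\langle a,b\rangle,z\otimes c]$. By (1), (6), (9) and (3),
$$(v\cdot F)(z)=-\sum[X_jv,z]\otimes t_jc+\sum\mu_i(X_jv,z)\otimes\{t_j,c\}_i.$$
For any derivation $X$ we have $(v\cdot X)z=-[Xv,z]$ and $(v\cdot X^2)z=-\mu(Xv,z)$. An equivariant map $\mathfrak s\to\operatorname{Der}\mathfrak s\otimes A$ has the form $z\mapsto z\otimes r$. Hence
$$\pi[\langle a,b\rangle,z\otimes c]=\sum X_iz\otimes\{a,b\}_ic-\sum X_iX_jz\otimes\{\{a,b\}_i,c\}_j+z\otimes r_{a,b}c\tag{10}$$
for some $r_{a,b}\in\operatorname{End}A$.

Write $J(m_1,m_2,m_3)=\sum_{\rm cyc}[[m_1,m_2],m_3]$.

**Lemma 4.** *Axiom (A1), formulas (1) and (10), the formula for $\pi\langle a,b\rangle$, and the rule $[\zeta_i(a),y\otimes b]=y\otimes\{a,b\}_i$ imply*
$$\begin{aligned}\pi J(x\otimes a,y\otimes b,z\otimes c)={}&\psi(x,y,z)\otimes\bigl(\Delta(a,b,c)+(Q_{a,b}+Q_{b,a})c\bigr)\\&+\sum_{\rm cyc}(x,y)z\otimes(r_{a,b}+[l_a,l_b])c.\end{aligned}$$

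*Proof.* The $X_i$-component is
$$\sum_{\rm cyc}\Bigl(([x,y],z)\{ab,c\}_i-\sum_j(\mu_j(x,y),z)\{\{a,b\}_j,c\}_i\Bigr).$$
It vanishes by the Leibniz rule, (3) and Lemma 1(i).

With labels suppressed, the $\mathfrak s\otimes A$-component is the cyclic sum of
$$[[x,y],z]\otimes(ab)c+(x,y)z\otimes r_{a,b}c+\alpha\otimes\{ab,c\}+\beta\otimes\{a,b\}c+\gamma\otimes\{\{a,b\},c\}.$$
Here $\alpha,\beta,\gamma$ are evaluated at $(x,y,z)$, and $\gamma$ is polarized in $X$, which (3) permits.

After expansion by the Leibniz rule, the coefficient of $\{a,b\}c$ is the left side of Lemma 1(ii). So the $\alpha$- and $\beta$-terms cancel. By (3) and Lemma 1(iii), the $\gamma$-terms add up to $\psi\otimes(Q_{a,b}+Q_{b,a})c$. Substituting $[[x,y],z]=\psi+(x,z)y-(y,z)x$ gives the remaining terms. ∎

In $\mathfrak g$ we have $J=0$. Extend scalars and take $(x,y,z)=(u_1,u_2,u_3)$. This gives (5), which is (A2). The triple $(u_1,v_1,h)$ then gives
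$$r_{a,b}=-[l_a,l_b].\tag{11}$$
This proves (a).

**Remark 5.** Put $\tau(a,b)=\sum\bar X_i\otimes\{a,b\}_i\in W\otimes A$. By (1), the part of $\pi[x\otimes a,y\otimes b]$ skew in $x,y$ is $[x,y]\otimes ab$, and its image in $W\otimes A$ is $(x,y)\tau(a,b)$.

Changing the $X_i$ changes $x\otimes a$ by a combination of the $\zeta_i(a)$, which kill $a$. So neither $\tau$ nor the product depends on this choice. Twisting the action by an automorphism of $\mathfrak s$ therefore only transforms $\tau$ through the action on $W$.

## 4. Ideals, uniqueness and simplicity

The $X_i$ are independent modulo inner derivations, so (6) gives $\mathfrak s\cdot\mathfrak g=\mathfrak s\otimes A+\sum\zeta_i(A)=\mathfrak s\cdot(\mathfrak s\cdot\mathfrak g)$. The identity
$$[m,v\cdot e]=v\cdot[m,e]-[v\cdot m,e]\tag{12}$$
then shows that $\mathfrak g^\circ$ is an ideal. The space $Z_0$ is the intersection of $Z$ with the centralizer of $\mathfrak g^\circ$, and $\pi[Z_0,\mathfrak g]=0$. Hence $Z_0$ is an ideal, and (b) follows.

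Apply (12) with $m=\langle a,b\rangle$ and $e=z\otimes c$. Note that $v\cdot[m,e]$ depends only on $\pi[m,e]$. We find that $[\langle a,b\rangle,\mathfrak s\otimes c]$ lies in the span of elements $x\otimes p$, $\zeta_i(p)$ and $\langle p',p''\rangle$ built from monomials, with each of $a,b,c$ occurring once. Consequently:

- a subalgebra $B\subset A$ gives an $\mathfrak s$-stable subalgebra $\mathfrak s\otimes B+\sum\zeta_i(B)+\langle B,B\rangle$;
- an ideal $I\subset A$ gives an ideal $\mathfrak s\otimes I+\sum\zeta_i(I)+\langle I,A\rangle$ of $\mathfrak g^\circ$.

The map $\pi$ sends these into $\operatorname{Der}\mathfrak s\otimes B$ and $\operatorname{Der}\mathfrak s\otimes I$, respectively.

**Uniqueness in (c).** Let $\mathfrak g,\mathfrak g'$ be reduced with coordinates $A$. The diagonal of $A\oplus A$ gives a subalgebra $\mathfrak h\subset\mathfrak g\oplus\mathfrak g'$ projecting onto both factors. The ideal $\mathfrak h\cap\mathfrak g$ of $\mathfrak g$ is killed by $\pi$. An ideal contained in $Z$ acts trivially on $A$, so $\mathfrak h\cap\mathfrak g=0$. Likewise $\mathfrak h\cap\mathfrak g'=0$. Thus $\mathfrak h$ is the graph of an equivariant isomorphism.

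**Proof of (d).** A simple $\mathfrak g$ with nontrivial action is reduced by (b). By the above, $A$ has no proper nonzero ideals. Its operations are not all zero, since otherwise $\mathfrak g$ would be abelian.

Conversely, let $\mathfrak g$ be reduced and $A$ simple and unital. Then $\langle1,b\rangle\in Z_0=0$, and (1) shows that $x$ acts as $\operatorname{ad}(x\otimes1)$. Any ideal $\mathfrak a$ is thus a submodule.

Write $\pi(\mathfrak s\cdot\mathfrak a)=\mathfrak s\otimes I$. Then $\mathfrak a$ contains $\mathfrak s\otimes I$ and all $\zeta_i(I)$, and $\pi\mathfrak a\subset\operatorname{Der}\mathfrak s\otimes I$. By Remark 5, $I$ is an ideal of $A$. If $I=A$, then $\mathfrak a=\mathfrak g$. If $I=0$, then $\mathfrak a\subset Z_0=0$. ∎

## 5. Existence in Theorem A(c)

Adjoining a unit with zero brackets preserves (A1) and (A2). By §4 it suffices to construct a one-layer superalgebra with a given *unital* coordinate algebra $A$.

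Let $\operatorname{Der}A$ consist of the derivations of all eight operations. Put
$$E=(\mathfrak s\otimes A)\oplus\operatorname{Der}A,\qquad \tilde L=E\oplus\Lambda^2A,\qquad\zeta_i(a)=\operatorname{ad}_a^i,\qquad\langle a,b\rangle=a\wedge b.$$
Define $\pi$ to be the identity on $\mathfrak s\otimes A$, zero on $\operatorname{Der}A$, and given by (9) on $\Lambda^2A$.

Define an anticommutative bracket whenever one argument lies in $E$, as follows. The algebra $\operatorname{Der}A$ acts naturally. The bracket on $\mathfrak s\otimes A$ is (1). Provisionally, $[\langle a,b\rangle,z\otimes c]$ is the right side of (10), with (11).

Let $K=\ker\pi$. For $d\in K$ we have $\pi[d,x\otimes c]=x\otimes\Phi(d)c$ with $\Phi(d)\in\operatorname{End}A$. Let $I=\ker\Phi$, and let $\mathcal J$ be the span of $J(E,E,E)$. This Jacobian vanishes when an argument lies in $\operatorname{Der}A$, so Lemma 4 gives $\mathcal J\subset K$.

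For $\omega=e\wedge e'\in\Lambda^2E$ put $\bar\omega=[e,e']$ and $\rho(\omega)=[\operatorname{ad}e,\operatorname{ad}e']$, and extend linearly. Put
$$B(\omega,\omega')=\rho(\omega)\bar\omega'+\rho(\omega')\bar\omega,\qquad R=\{\omega:\bar\omega\in E\}.$$
We have $\rho(\omega)e\equiv[\bar\omega,e]$ modulo $\mathcal J$. Therefore
$$B(R,R)\subset\mathcal J.\tag{13}$$
Regrouping the twelve terms $\pm[e_i,[e_j,[e_l,e_m]]]$ gives
$$\sum_{{\rm cyc}(1,2,3)}B(e_1\wedge e_2,e_3\wedge e_4)=\sum_{i=1}^4\pm[e_i,J(\dots,\widehat{e_i},\dots)].\tag{14}$$

**Step 1: arranging $\mathcal J\subset I$.** Take $e_i=x_i\otimes a_i$ with the $x_i$ pairwise orthogonal. Applying $\pi$ to (14) and using (13), we get
$$\sum\pm x_i\otimes\Phi\bigl(J(\dots,\widehat{e_i},\dots)\bigr)a_i=0.$$
Given $x_2,x_3,x_4$, we can choose $x_1$ orthogonal to them and outside their span. So $\Phi J(e_2,e_3,e_4)=0$ for pairwise orthogonal triples, also over $\bar k$.

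By Lemma 2 and skew symmetry,
$$\Phi J(x\otimes a,y\otimes b,z\otimes c)=\sum_{\rm cyc}(x,y)\,\Phi\kappa(a\wedge b,z\otimes c)$$
for some bilinear $\kappa$ with values in $K$. Subtract $\kappa$ from the provisional bracket. This preserves (10), and now $\mathcal J\subset I$.

**Step 2: any subspace $N\supset\mathcal J+[E,\mathcal J]$ contains all values of $B$.** Call an element *pure* if it is $x\otimes a$, with *vector* $x$, or lies in $\operatorname{Der}A$, with vector $0$. The space $R$ is spanned by wedges of pure elements with orthogonal vectors. For any nonisotropic $h$, the space $\Lambda^2E$ is spanned by $R$ and the elements $\omega_h=(h\otimes a)\wedge(h\otimes b)$.

Given pure $f,f'$, choose $h$ orthogonal to their vectors. By (13) and (14), $B(\omega_h,f\wedge f')\in N$. Taking $f\wedge f'\in R$ gives $B(\Lambda^2E,R)\subset N$. Taking $f,f'$ arbitrary then gives the claim.

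**Step 3: $[I,E]\subset I$.** This is clear for $\operatorname{Der}A$, and $[I,E]\subset K$ by definition. So Step 2 applies with $N=K$.

Write $d\in I$ as $e+\bar\omega$. For $\omega'\in R$ we have $B(\omega,\omega')\equiv[d,\bar\omega']+\rho(\omega')d$ modulo $\mathcal J$. Hence $\pi\rho(\omega')d=0$. Take $\omega'=(x\otimes a)\wedge(y\otimes b)$ with $x,y$ orthogonal and independent. Then
$$x\otimes\Phi([d,y\otimes b])a=y\otimes\Phi([d,x\otimes a])b,$$
so $[d,x\otimes a]\in I$.

**Step 4: the Lie structure.** The partial bracket descends to $L=\tilde L/I$. There $J(E,E,E)=0$, and $B=0$ by Step 2. Define
$$[e+\bar\omega,m]=[e,m]+\rho(\omega)m.$$
For $m=e'+\bar\omega'$ the right side is $[e,e']+[e,\bar\omega']+[\bar\omega,e']+\rho(\omega)\bar\omega'$. This is skew in the two pairs, since $B=0$. It depends on $(e',\omega')$ only through $m$, so the bracket is well defined. By construction $J(E,E,L)=0$.

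Every anticommutative algebra satisfies
$$\sum_i\pm[m_i,J(\dots,\widehat{m_i},\dots)]=\sum_{i<j}\pm J([m_i,m_j],\dots,\widehat{m_i},\dots,\widehat{m_j},\dots).$$
Apply this to $h\otimes a$, $h\otimes b$, a pure $f$ and any $m\in L$, with $h$ nonisotropic and orthogonal to the vector of $f$. All Jacobians but one have two arguments in $E$, and we obtain $J(\langle a,b\rangle,f,m)=0$.

Thus $\operatorname{ad}E$ consists of derivations. So does $\operatorname{ad}L$, because $\operatorname{ad}\bar\omega=\rho(\omega)$. The Jacobi identity holds.

**Step 5: the action.** We have $\langle1,b\rangle\in I$. So $\mathfrak s\otimes1$ is a copy of $\mathfrak s$ acting by (6), and $\pi$ is equivariant by (10). For $d\in K/I$, the Jacobi identity gives $\Phi(v\cdot d)=0$, so $v\cdot d=0$. Hence $L^{\mathfrak s}=K/I$, and $L$ is one-layer with coordinates $A$.

Finally, $L$ has zero centre. For odd $m$, the central element $[[m,m],m]$ therefore vanishes, as is required in characteristic $3$. Theorem A is proved. ∎

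## 6. Simple coordinate superalgebras

From now on $k=\bar k$. Write $A^+$ for $A$ with its product alone. For $\lambda\in W^*$ put $\{\,,\}_\lambda=(\lambda\otimes1)\tau$.

Say that $A$ has **direction** $w\in W\setminus0$ if $\tau=w\otimes\{\,,\}$ for a single bracket. Then (A2) reads $l_{a^2}-l_a^2=q(w)\operatorname{ad}_a^2$.

- If $q(w)=0$, every Poisson superalgebra is an example.
- If $q(w)=1$, the examples are exactly the alternative superalgebras, through $a*b=ab-\{a,b\}$.

For the second assertion, the axioms give $(l_a\pm\operatorname{ad}_a)^2=l_{a^2}\pm\operatorname{ad}_{a^2}$, which are the alternative laws. Conversely, in an alternative algebra of characteristic $3$ the maps $[a,\cdot]$ are derivations. Moreover $L_a$ and $R_a$ commute, so $\frac12(L_a^2+R_a^2)-\frac14(L_a+R_a)^2=(L_a-R_a)^2$, which is (A2).

**Proposition 6.** *A finite-dimensional simple $W$-alternative superalgebra $A$ satisfies one of the following.*

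*(i) It has a direction $w$ with $q(w)=1$.*

*(ii) It has a direction $w$ with $q(w)=0$, and $A^+$ is associative and unital.*

*(iii) It has a direction $w$ with $q(w)=0$, and $A^2=0$.*

*(iv) $A^+$ is simple and alternative.*

*Proof.* A nonisotropic direction can be rescaled so that $q(w)=1$. The division into Cases 2 and 3 follows the idea of Block's theorem on differentiably simple rings [Bl].

**Case 1: $A^2=0$.** Choose $\lambda$ with $\{\,,\}_\lambda\ne0$. By simplicity this bracket is perfect and has zero centre. By (3), the map $\{a,b\}_\lambda\mapsto\{a,b\}_\nu$ is well defined for each $\nu$. It commutes with all $\operatorname{ad}^i_c$, so it is a scalar. Thus $A$ has a direction $w$.

If $q(w)\neq0$, the operators $\operatorname{ad}_a$ anticommute by (5). Then $\operatorname{ad}_{\{a,b\}}=2\operatorname{ad}_a\operatorname{ad}_b$ both commutes and anticommutes with $\operatorname{ad}_c$. So $A$ is nilpotent, a contradiction. Hence (iii) holds.

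In the remaining cases $A^2=A$, since $A^2$ is an ideal.

**Case 2: $A^+$ has a nonzero maximal ideal $M$.** The simple superalgebra $\bar A=A^+/M$ has no invertible odd centroid element $\theta$. Indeed, $\theta(a)\theta(b)$ would equal both $(-1)^{|a|}\theta^2(ab)$ and its negative. By the graded Burnside theorem, its left multiplications generate $\operatorname{End}\bar A$, and so do its right multiplications $R_b$.

The maps $b\mapsto\{m,b\}_i+M$, for $m\in M$, are derivations $A^+\to\bar A$. They are not all zero, since $A$ is simple. Their span is stable under left multiplications, because $\{cm,b\}_i\equiv c\{m,b\}_i$. It therefore contains $b\mapsto f(b)y$ for some homogeneous linear form $f\ne0$ and all $y\in\bar A$.

The derivation rule gives $f(ab)\,\mathrm{id}=f(a)R_b\pm f(b)R_a$. Fixing $a$ with $f(a)=1$, we see that all $R_b$ commute. So $\bar A=k$. The ideal of $A^+$ generated by associators lies in $M$ and is stable under derivations, so it is zero.

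Thus $A^+$ is associative. It is unital since $A^2=A$, and local since derivations kill idempotents. Let $\varepsilon:A\to k$ be the residue map. By (4), the forms $\varepsilon\{\,,\}_\lambda$ are proportional. If $\varepsilon\{\,,\}_\nu=0$, then $A\{A,A\}_\nu$ is a proper ideal of $A$, so $\{\,,\}_\nu=0$. Hence $A$ has a direction, and (i) or (ii) holds.

**Case 3: $A^+$ is simple.** If $\Delta=0$, then (iv) holds. Assume that $\mathcal D=\operatorname{span}\Delta(A,A,A)\ne0$. We prove (i).

By (A2), $[l_{a^2},l_a]=0$. So $A^+$ is Jordan, and the $[l_a,l_b]$ are derivations of $A^+$. We use standard facts on Jordan algebras from [J].

*Step 1: the space $U=\{z:z\mathcal D=0,\ \Delta(z,A,A)=0\}$ is zero.* Both $\mathcal D$ and $U$ are stable under derivations of $A^+$. Since
$$2l_al_b=[l_a,l_b]+\Delta(a,b,\cdot)-l_{ab},$$
the space $\mathcal D+\mathcal DA$ is an ideal of $A^+$, so it equals $A$.

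For $z\in U$ and $p\in\mathcal D$, the equation $\Delta(z,p,a)=0$ gives $z(pa)=-[l_p,l_a]z\in U$. Hence $U$ is an ideal of $A^+$. It is proper, so it is zero.

*Step 2: some $\operatorname{ad}_a^i$ with $a$ even is not nilpotent.* Suppose otherwise. For odd $a$ we have $2(\operatorname{ad}_a^i)^2=\operatorname{ad}^i_{\{a,a\}_i}$. By the Engel–Jacobson theorem, the operators with a fixed label $i$ generate a nilpotent algebra. Since labels can be permuted, all sufficiently long brackets vanish.

Let $P_r$ be the span of expressions built with $r$ brackets and no products. Let $r$ be maximal with $P_r\ne0$. Then $r\geq2$, as $\mathcal D\subset P_2$. For $y\in P_{r-1}$ and $b\in P_1$,
$$0=\{\{y,ab\}_i,c\}_j=\{y,a\}_i\{b,c\}_j.$$
So $P_rP_2=0$. By (5), $P_r\subset U$, a contradiction.

*Step 3: there is an idempotent with nonzero Peirce space $A_{1/2}$.* Take $a$ as in Step 2. The operators $\operatorname{ad}_a^\lambda$ commute by (3). So there are $w\ne0$ and a homogeneous $y\neq0$ with $\operatorname{ad}_a^\lambda y=\lambda(w)y$ for all $\lambda$.

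Suppose that $q(w)=0$, so that $Q_{a,a}y=0$. Write $y=(\operatorname{ad}_a^\lambda)^2y$ with $\lambda(w)=1$. Permuting labels gives
$$y\,(Q_{b,c}d)=(Q_{a,a}y)(\operatorname{ad}_b^\lambda\operatorname{ad}_c^\lambda d)=0,\qquad Q_{b,c}y=\operatorname{ad}_b^\lambda\operatorname{ad}_c^\lambda Q_{a,a}y=0.$$
Then $y\in U$, a contradiction. Hence $l_{a^2}-l_a^2=Q_{a,a}$ is not nilpotent.

Nilpotent even elements have nilpotent multiplication operators. So $a$ is neither nilpotent nor a scalar plus a nilpotent. The subalgebra of $A^+$ generated by $a$ therefore contains a nonzero idempotent $e$ that is not a unit element of $A^+$. By simplicity, its Peirce decomposition $A=A_1\oplus A_{1/2}\oplus A_0$ has $A_{1/2}\ne0$.

*Step 4: the direction.* The derivations $\theta_\lambda=\operatorname{ad}_e^\lambda$ commute with each other and with $l_e$. Their images lie in $A_{1/2}$, because $\{e,x\}_\lambda=2e\{e,x\}_\lambda$. So they kill $A_1+A_0$.

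Let $w$ now be the weight of a common eigenvector in $A_{1/2}$. Then $q(w)=\frac14=1$ by (A2). Fix $\lambda$ with $\lambda(w)=1$, and let $\nu$ range over the annihilator of $w$. Put
$$Y=\{x\in A_{1/2}:\theta_\nu x=0\ \forall\nu\}\ne0,\qquad N=\{b:\{b,A\}_\nu=0\ \forall\nu\}.$$
We have $\theta_\lambda^2=1$ on $Y$. So $Y=\theta_\lambda Y$, and $Y\subset N$ by (3).

We claim that $I=Y+(YA_{1/2})_1+(YA_{1/2})_0$ is an ideal of $A^+$. Clearly $Y(A_1+A_0)\subset Y$. The Peirce identity
$$b(xy)=((bx)y+(by)x)_i\qquad(b\in A_i,\ x,y\in A_{1/2},\ i=0,1)$$
then gives $I(A_1+A_0)\subset I$. It remains to prove that $(YA_{1/2})_iA_{1/2}\subset Y$.

Let $x\in Y$ and $y,z\in A_{1/2}$, and put $c=\{x,y\}_\lambda$. Expanding $\{x,ey\}_\lambda$ gives $\theta_\lambda(x)y=\frac12(c_1-c_0)$. So we must show that $\theta_\nu(c_iz)=c_i\theta_\nu z$ vanishes for $i=0,1$.

By (4), $c\,\theta_\nu z=\{x,y\}_\nu\theta_\lambda z=0$. The $A_{1/2}$-component gives $(c_1+c_0)\theta_\nu z=0$.

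By (3), $c\in N$. Hence $c_{1/2}\in Y\subset N$, and so $c_1+c_0\in N$. Expanding $\{ec_i,z\}_\nu$ for $i=0,1$ now gives
$$2(c_1-c_0)\theta_\nu z=(\{c_1+c_0,z\}_\nu)_{1/2}=0.$$
This proves the claim.

Thus $I=A$ and $Y=A_{1/2}$. The subalgebra $N$ of $A^+$ contains $e$ and $Y$, hence all of $I$. So $A$ has direction $w$. ∎

## 7. The superalgebras $\mathrm{Bj}^X(N)$

For a commutative associative algebra $\Gamma$ with a derivation $D:f\mapsto f'$, Shestakov's commutative alternative superalgebra is $B(\Gamma,D)=\Gamma\oplus\Gamma u$, with $(fu)(gu)=fg'-f'g$.

Let $k\langle\!\langle t\rangle\!\rangle$ be the algebra of divided power series, with $\partial t^{(r)}=t^{(r-1)}$. Let $\Gamma_N=\mathcal O(1;N)$ be the span of the $t^{(r)}$ with $r<3^N$, and put $B_N=B(\Gamma_N,\partial)$. The following normal form goes back to Ree [R]; we include a proof.

**Lemma 7.** *If $\Gamma$ is finite-dimensional, unital and $D$-simple, with $D\ne0$, then $B(\Gamma,D)\cong B_N$ for some $N\geq1$.*

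*Proof.* Choose a homomorphism $\varepsilon:\Gamma\to k$. The Taylor map $f\mapsto\sum\varepsilon(D^rf)t^{(r)}$ embeds $(\Gamma,D)$ in $(k\langle\!\langle t\rangle\!\rangle,\partial)$. The lowest terms of elements of $\Gamma$ span a $\partial$-stable subalgebra, which must be some $\Gamma_N$.

Let $V_r=\{y\in\ker\varepsilon:y^{(j)}\in\Gamma\text{ for }j<3^r\}$, so that $V_1=\ker\varepsilon$. The map $y\mapsto y^{(3^r)}$ is additive and semilinear from $V_r$ to the line $\partial^{-1}\Gamma/\Gamma$. Its kernel is $V_{r+1}$. Hence $V_N$ has codimension at most $N-1$ in $V_1$.

So $V_N$ meets the span of $N$ elements of orders $1,3,\dots,3^{N-1}$ in some $x\neq0$, say of order $3^i$. Then $x^{(3^{N-1})}\in\Gamma$ has order $3^{N-1+i}$, which forces $i=0$. The $x^{(j)}$ with $j<3^N$ therefore identify $\Gamma$ with $\Gamma_N$, and $D$ with $x'\partial$. Finally, rescale $u$ by an inverse square root of the unit $x'$. ∎

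**Lemma 8.** *Every anticommutative bracket on $B_N$ satisfying the Leibniz rule has $\{\Gamma_N,B_N\}=0$ and $\{fu,gu\}=fg\{u,u\}$.*

*Proof.* Let $\delta$ be an odd derivation, and write $\delta f=E(f)u$. Then $\delta(fu)=f\delta(u)-(Ef)'$. Applying $\delta$ to $g\cdot fu$ gives $E(f)g'=f'E(g)$, so $E=e\partial$ with $e\in\Gamma_N$. Applying it to $u\cdot tu=1$ gives $e'=0$.

Hence $\{fu,g\}=e(f)g'u$ with $e(f)\in k$. The Leibniz rule gives $\{t,f\}=e(1)f-e(f)$. From $\{t,t\}=0$ we get $e(1)=0$. Then $\{t,tf\}=-e(f)t$ must be a scalar, so $e=0$. The Leibniz rule gives the rest. ∎

**Construction.** Let $\Gamma=\Gamma_N$, $S=\mathfrak s\otimes\Gamma$, and $\nabla=\partial+Y$ with $Y\in\operatorname{Der}\mathfrak s\otimes\Gamma$. Let $d_\Gamma$ and $\delta_\Gamma$ be copies of $\Gamma$. Define $\mathrm{Bj}(\nabla)$ to have even part $S\oplus d_\Gamma$ and odd part $Su\oplus\delta_\Gamma$. Here $S$ is a subalgebra, and for $\xi,\eta\in S$ and $f,g\in\Gamma$,
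$$\begin{gathered}
{}[\xi,\eta u]=[\xi,\eta]u+\delta_{(\nabla\xi,\eta)},\qquad[\xi u,\eta u]=[\xi,\nabla\eta]-[\nabla\xi,\eta]+d_{(\xi,\eta)},\\
[d_f,\xi]=f\nabla\xi,\qquad[d_f,\xi u]=\nabla(f\xi)u,\qquad[\delta_f,\xi]=0,\qquad[\delta_f,\xi u]=f\xi,\\
[d_f,d_g]=d_{fg'-f'g},\qquad[d_f,\delta_g]=\delta_{fg'-f'g},\qquad[\delta_f,\delta_g]=0.
\end{gathered}$$
Put
$$\mathrm{Bj}^X(N)=\mathrm{Bj}\bigl(\partial+t^{(3^N-1)}X\bigr).$$

### Proof of Theorem C

**The Jacobi identity.** For $Y=0$ and any differential algebra $\Gamma$ containing an element of derivative $1$, this table is Elduque's Lie superalgebra $\mathfrak g(B(\Gamma,D))$. Indeed, $-[l_{fu},l_{gu}]=d_{fg}$ and $-[l_f,l_{gu}]=\delta_{f'g}$.

In general, consider the maps $f\mapsto\sum\partial^r(f)T^{(r)}$ and $\xi\mapsto\sum\nabla^r(\xi)T^{(r)}$. They are injective, preserve all products and the form, and turn $\partial$ and $\nabla$ into $\partial_T$. They therefore embed $\mathrm{Bj}(\nabla)$ in $\mathfrak g(B(\Gamma\langle\!\langle T\rangle\!\rangle,\partial_T))$.

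**Coordinates and simplicity.** The table shows that the action of $\mathfrak s\otimes1$ is one-layer, with $\pi d_f=fY$. Write $Y=\sum X_i\otimes\gamma_i+\operatorname{ad}v$ with $v\in S$. The liftings satisfying (6) are $x\otimes f$ and $(x\otimes f)u+\delta_{(v,x)f}$. By Remark 5,
$$A^+=B_N,\qquad\tau(\Gamma,A)=0,\qquad\tau(fu,gu)=fg\,\bar Y,\tag{15}$$
where $\bar Y$ is the image of $Y$ in $W\otimes\Gamma$.

Since $[t\xi,\eta u]-[\xi,t\eta u]=\delta_{(\xi,\eta)}$, these liftings generate the whole algebra. The invariants are spanned by $\delta_\Gamma$ and the $d_f-fv$ with $f\bar Y=0$, and they act faithfully on $A$. So $\mathrm{Bj}(\nabla)=\mathfrak g(A)$, which is simple by Theorem A(d).

**Every $\mathrm{Bj}(\nabla)$ is some $\mathrm{Bj}^X(N)$.** The derivation $\nabla^{3^N}$ is $\Gamma$-linear. Let $X\in\operatorname{Der}\mathfrak s$ be its value at $t=0$.

The map $\xi\mapsto\sum(\nabla^r\xi)(0)\,t^{(r)}$ is a $\Gamma$-linear Lie homomorphism that preserves the form and turns $\nabla$ into $\partial$. It preserves lowest terms, so it is injective. Its image lies in
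$$\{F\in\mathfrak s\otimes k\langle\!\langle t\rangle\!\rangle:\partial^{3^N}F=XF\},$$
and equals this space by dimension. Thus $X$ determines $(S,\nabla)$ up to isomorphism. For $\nabla=\partial+t^{(3^N-1)}X$ the procedure returns $X$, which proves the claim.

**At most three classes.** By (15) and Theorem A(c), $\mathrm{Bj}^X(N)$ depends only on $\bar X\in W$, and only on its $G$-orbit. The automorphisms $t^{(r)}\mapsto c^{2r}t^{(r)}$, $u\mapsto c^{-1}u$ of $B_N$ rescale $\bar X$ by arbitrary nonzero scalars. By (T), only the three stated cases remain. The case $\bar X=0$ is $\mathrm{Bj}(1;N|7)$ by [E1, Theorem 4.1].

**The three classes differ.** Take $X=0$, a nilpotent outer derivation, and $\operatorname{ad}E_{11}$ as representatives. The even part acts faithfully and irreducibly on $S$, so $S$ is its unique minimal ideal. The centroid of $S$ is $\Gamma$, with maximal ideal $\mathfrak m$.

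Let $\mathfrak r\subset\operatorname{Der}S$ be the restricted subalgebra generated by the even part. For $f\in\mathfrak m$ we have $f^3=0$, so $(f\nabla)^3=f(ff')'\nabla$. Also $\operatorname{ad}S$ is closed under cubes. Hence
$$\mathfrak r=\operatorname{ad}S+\Gamma\nabla+\sum_{j\ge1}k\nabla^{3^j}.$$
Its $\Gamma$-linear elements form $\operatorname{ad}S+\sum_{j\ge N}k\nabla^{3^j}$. On $S/\mathfrak mS=\mathfrak s$ they induce
$$\mathfrak s+\sum_{j\ge0}kX^{3^j}\subset\operatorname{Der}\mathfrak s.$$
Up to conjugacy, this subalgebra is an invariant of the even part. In the first case it is $\mathfrak s$. In the second it is larger than $\mathfrak s$, and $q$ vanishes on it. In the third, $q$ does not vanish on it. ∎

## 8. Proof of Theorem B

**Associative coordinates.** Let $R$ be a unital associative superalgebra. The filtration $k1\subset\mathfrak{sl}_3\subset\mathfrak{gl}_3$ makes $\mathfrak{gl}_3\otimes R$ one-layer. By Remark 5, its coordinate algebra is $R$, with direction the class of $\operatorname{ad}E_{11}$. Its reduced subquotient is its derived algebra modulo the centre. For $R=M(m|n)$ and $R=Q(n)$ this gives item 1.

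**Poisson coordinates.** Let $O'\subset O$ be spanned by the monomials other than $z_1^2z_2^2$. The well-known isomorphism $\mathfrak{psl}_3\cong O'/k$ is given by $E_{12},E_{23},E_{31}\mapsto z_1,\,z_2^2,\,z_1^2z_2$.

For any Poisson superalgebra $P$, the filtration $k\subset O'\subset O$ makes $\mathfrak p=O\otimes P$ one-layer. By Remark 5, its coordinate algebra is $P$, with direction proportional to the class of $\operatorname{ad}(z_1^2z_2^2)$. This derivation is outer and nilpotent, so the direction is isotropic.

For unital $P$, the reduced subquotient is $[\mathfrak p,\mathfrak p]/\text{centre}$. If $P$ is simple with $P^2=0$, then $\mathfrak p$ is itself reduced. It is not simple, since it has the ideal $(z_1,z_2)\otimes P$.

By (T) and Remark 5, other directions with the same value of $q$ give isomorphic Lie superalgebras.

**The classification.** Let $\mathfrak g$ be as in Theorem B. By Theorem A, $\mathfrak g=\mathfrak g(A)$ with $A$ simple. Apply Proposition 6. Case (iii) has just been excluded, and case (ii) gives item 2.

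For cases (i) and (iv) we use the classification of Zorn, Wall and Shestakov ([Sh]; see [ST, §2.2]). It says that the finite-dimensional simple alternative superalgebras over $k$ are
$$M(m|n),\quad Q(n),\quad C,\quad B(1,2),\quad B(4,2),\quad B(\Gamma,D,\gamma).$$
Here $\Gamma$ is $D$-simple with $D\neq0$, and $B(\Gamma,D,\gamma)$ is $B(\Gamma,D)$ with $\gamma fg$ added to $(fu)(gu)$, where $\gamma\in\Gamma$. The commutative ones are $k$, $B(1,2)$ and $B(\Gamma,D)$.

So either $A$ gives item 1 or 3, or $A^+$ is $k$, $B(1,2)$ or $B(\Gamma,D)$.

On $k$ all brackets vanish. The same holds on $B(1,2)=k1+ku+kv$, where $uv=1$. Indeed, an odd derivation $\delta$ satisfies $0=\delta(uv)=\delta(u)v-\delta(v)u$, so it is zero. These two cases give $\mathfrak{psl}_3$ and $\mathrm{bj}$ [E1, §4].

If $A^+=B(\Gamma,D)$, then $A$ has the form (15) by Lemmas 7 and 8. Hence $\mathfrak g\cong\mathrm{Bj}^X(N)$ for some $X$ and $N$.

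Conversely, each listed superalgebra is $\mathfrak g(A)$ for a simple unital $A$, so it is simple by Theorem A(d). ∎
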